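\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\g}{\mathfrak g}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\m}{\mathsf m}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title[Twistor circle bundles with $G_2$ symmetry]{Twistor circle bundles with $G_2$ symmetry\\ and the uniqueness of the ratio $1:3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

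\begin{abstract}
The circle bundle of selfdual null planes of a split signature conformal 4-manifold carries a rank 2 distribution. For a product of two surfaces it describes their rolling. We study the conformal structures for which it is everywhere $(2,3,5)$ with local symmetry $G_2$, assuming neither a product structure nor any isometries. We prove that the only closed simply connected one is the product of round spheres with radii in the ratio $1:3$. We also find all local solutions whose selfdual Weyl curvature has type D, the type of every rolling system. Besides two kinds of symmetric spaces, they are spaces of orbits of one-parameter subgroups of $G_2$, and spaces of conics incident to a holomorphic curve or surface in the adjoint variety. They depend on arbitrary holomorphic functions, so the uniqueness of $1:3$ is a global phenomenon.
\end{abstract}
\maketitle
\tableofcontents

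\section{Introduction}
In \cite{AN}, An and Nurowski recast the kinematics of rolling as a twistor construction. Let $M$ be an oriented 4-manifold with a conformal structure of split signature. Its selfdual totally null planes form a circle bundle $\pi:\T(M)\to M$. Lifting each plane horizontally to the point that it represents, one obtains the \emph{twistor distribution} $\D$. For a metric $g_1\oplus(-g_2)$ on a product of surfaces, $\T(M)$ is the configuration space of one surface rolling on the other, and $\D$ consists of the motions without slipping or twisting.

For round spheres with radii in the ratio $1:3$, the distribution is locally the flat $(2,3,5)$ distribution, whose symmetry group is the split form of $G_2$ \cite{Ze,BM}. An and Nurowski found three surfaces of revolution with this property when rolled on a plane, and asked for all such pairs. Bor, Hern\'andez Lamoneda and Nurowski \cite{BHN} then posed the general problem:

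\smallskip
\emph{Which split signature conformal structures have a twistor distribution with $G_2$ symmetry?}
\smallskip

Earlier answers assume additional structure. They concern a class of Pleba\'nski metrics \cite{AN2}, the dancing metric \cite{BHN}, para-K\"ahler--Einstein metrics \cite{BMN}, and pairs of closed surfaces \cite{Er}. The work closest to ours is that of Nurowski, Sagerschnig and The \cite{NST}, who classified the homogeneous solutions whose conformal symmetries act multiply transitively on $\T(M)$. We assume only that the whole circle bundle is $(2,3,5)$, as it is for rolling surfaces with unequal curvatures.

\begin{definition}
We call $M$ a \emph{$G_2$ space} if, near every point of $\T(M)$, the distribution $\D$ is equivalent to the flat $(2,3,5)$ distribution.
\end{definition}

The selfdual Weyl quartic of a $G_2$ space has no real root. At each point it therefore has either four simple roots (type I) or two conjugate double roots (type D). Products of surfaces are of type D.

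\begin{theorem}\label{global}
Let $M$ be a closed connected $G_2$ space with finite fundamental group. Then its universal cover is conformal to $(S^2\times S^2,\,g_1\oplus(-g_2))$, where $g_1,g_2$ are round metrics with radii in the ratio $1:3$ or $3:1$.
\end{theorem}

\begin{theorem}\label{local}
On a dense open subset, a $G_2$ space of type D is locally conformal to one of the following:
\begin{itemize}
\item[(i)] a product of surfaces with constant curvatures in the ratio $1:9$ or $9:1$, or the indefinite complex space form $SU(1,2)/U(1,1)$;
\item[(ii)] a space of orbits $M_\Sigma$ of Proposition \ref{rot};
\item[(iii)] a space of conics $M_Y$ of Proposition \ref{inc}.
\end{itemize}
Conversely, all of these are $G_2$ spaces of type D.
\end{theorem}

The list has overlaps. Family (iii) depends on a holomorphic function of two variables, and family (ii) contains local deformations of the $1:3$ spheres. Theorem \ref{global} also contrasts with the case of integrable $\D$, where $S^2\times S^2$ carries an infinite dimensional family of solutions \cite{LM}. We do not classify the local solutions of type I, the solutions whose Weyl quartic has real roots, or the closed $G_2$ spaces with infinite fundamental group.

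The proofs study the images of the twistor circles in the flat model. Their invariants turn out to be rational functions on the complexified circle, with poles at the roots of the Weyl quartic. We borrow three ideas: testing flatness along abnormal curves \cite{Ze,Ag}, isomonodromy along twistor lines \cite{Hi}, and moduli of Legendrian submanifolds \cite{Me}. All structures are smooth.

\section{Twistor space and the flat model}
\subsection{The twistor distribution}
On $\R^2$ put $\la u,v\ra=u^1v^2-u^2v^1$ and $(u\odot v)w=u\la v,w\ra+v\la u,w\ra$. We extend both operations to vector valued forms by wedging the coefficients.

Let $S=\R^2$. Locally, $M$ has a coframe $(\sigma_0,\sigma_1)$ of $S$-valued forms such that the selfdual null planes are the kernels of $\sigma=\sigma_0+\xi\sigma_1$, $\xi\in\R P^1$. A dot denotes $\partial/\partial\xi$. On forms of $M$ depending on $\xi$, the operator $d$ acts at fixed $\xi$. A Weyl connection consists of a $\mathfrak{gl}(S)$-valued form $\Gamma$ and a form $\gamma=\gamma_0+\gamma_1\xi+\gamma_2\xi^2$ such that
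\begin{equation}\label{weyl}
d\sigma+\Gamma\wedge\sigma+\gamma\wedge\dot\sigma-\tfrac12\dot\gamma\wedge\sigma=0 .
\end{equation}
A change of Weyl connection adds $\upsilon(\sigma)$ to $\gamma$ and $2\upsilon(\dot\sigma)-2\dot\upsilon(\sigma)$ to $\tr\Gamma$. Here $\upsilon$ is an arbitrary $S^*$-valued polynomial of degree at most one.

The twistor distribution is $\D=\{\sigma=0,\ d\xi=\gamma\}$. On $\T(M)$, the exterior derivative of $\sigma$ is $(d\xi-\gamma)\wedge\dot\sigma$ modulo $\sigma$. Thus $\D$ is the only plane field in $\ker\sigma$ on which this derivative vanishes. The curvature
\[
\mathcal R=d\gamma+\gamma\wedge\dot\gamma\equiv\tfrac23\Psi\la\dot\sigma\wedge\dot\sigma\ra\pmod\sigma
\]
defines the selfdual Weyl quartic $\Psi$, with values in $\bigwedge^2S^*$. The distribution is $(2,3,5)$ exactly where $\Psi\ne0$, and there $\D^2:=[\D,\D]=\ker\sigma$.

We write spinor fields as polynomials in $\xi$. The covariant derivative of a field of degree $n$ is
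\[
\nabla f=df+\Gamma\cdot f+\gamma\dot f-\tfrac n2\dot\gamma f=:\partial f(\dot\sigma)+\partial'f(\sigma).
\]
For $u\in S$ we put $\partial_uf=\partial f(u)$ and $\partial_u'f=\partial'f(u)$. Both are polynomials in $\xi$. The same notation applies to rational functions of $\xi$. Our formulas are covariant and rational, so they also hold for complex $\xi$ and in complex frames.

\subsection{The flat model}
Let $G$ be the adjoint split real form of $G_2$. With $H=E=\R^2$, its Lie algebra is
\[
\g=\mathfrak{sl}(H)\oplus\mathfrak{sl}(E)\oplus(S^3H\otimes E).
\]
The Maurer--Cartan form accordingly consists of a quadratic $\omega=\sum\omega_jh^j$ in an auxiliary variable $h$, an $\mathfrak{sl}(E)$-valued form $\beta$, and an $E$-valued cubic $\theta=\sum\theta_jh^j$. With a prime denoting $\partial/\partial h$, they satisfy
\begin{equation}\label{MC}
\begin{aligned}
&d\theta+\beta\wedge\theta+\omega\wedge\theta'-\tfrac32\omega'\wedge\theta=0,\\
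&d\omega+\omega\wedge\omega'=\tfrac23\la\theta'\wedge\theta'\ra-\la\theta\wedge\theta''\ra,\\
&d\beta+\beta\wedge\beta=\theta_1\odot\theta_2-3\,\theta_0\odot\theta_3 .
\end{aligned}
\end{equation}
The components $\theta_0,\omega_0,\theta_1,(\omega_1,\beta),\theta_2,\omega_2,\theta_3$ have degrees $-3,\dots,3$ in a grading of $\g$. Let $P$ be the parabolic subgroup of nonnegative degrees. The flat model is $Q=G/P$, with $D=\{\theta_0=\omega_0=0\}$ and $D^2=\{\theta_0=0\}$.

The Levi factor of $P$ is $GL_2$. Let $F$ be a map to $G$, let $k$ be a map to $GL_2$, and put $\kappa=\det k$. Passing from $F$ to $Fk$ transforms the part of degree zero as a connection, and replaces $(\theta_0,\omega_0,\theta_1,\theta_2,\omega_2,\theta_3)$ by
\begin{equation}\label{levi}
(\kappa^{-1}k^{-1}\theta_0,\ \kappa^{-1}\omega_0,\ k^{-1}\theta_1,\ \kappa k^{-1}\theta_2,\ \kappa\omega_2,\ \kappa^2k^{-1}\theta_3).
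\end{equation}

We use the following known facts \cite{Ca,BM,BH}.
\begin{itemize}
\item Every local automorphism of $(Q,D)$ on a connected set is the restriction of an element of $G$. A $G_2$ space therefore has a developing map from the universal cover of $\T(M)$ to $Q$, with holonomy in $G$.
\item $Q$ is the quadric of null lines in $V=S^2H\oplus(H\otimes E)$. The null rays form its universal cover $\tilde Q=S^2\times S^3$.
\item An involution in $G$ fixes a 3-dimensional subspace of $V$. If this subspace is definite, the involution is conjugate to $\iota=(1,-1)$ on $V=\R^3\oplus\R^4$, whose centralizer is $SO(4)$.
\item $C=\tilde Q/\iota$ is the configuration space of the $1:3$ spheres. The group $SO(4)/\iota=SO(3)\times SO(3)$ acts by rotating them. The $\R^3$ component of a ray is the contact point on one of them.
\end{itemize}
The orbit of $SL(H)$ through the base point of $Q$ is the set of null lines in $S^2H$. By a \emph{conic} we mean a translate of this curve by $G$.

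Let $\alpha_1$ and $\alpha_2$ be the short and the long simple root.

\begin{lemma}\label{roots}
If $z\in\g_\C$ and $\dim\ker(\ad z-1)\geq2$, then $z$ is conjugate to the semisimple element with $(\alpha_1,\alpha_2)$ equal to $(1,1)$, $(1,0)$, $(\frac13,0)$ or $(0,1)$. In the first two cases the eigenspace is 2-dimensional and not abelian.
\end{lemma}
\begin{proof}
Two distinct roots take the value 1 on the semisimple part of $z$. Up to the Weyl group, such a pair is determined by its lengths and angle. An angle of $150^\circ$ gives $(1,1)$. Short roots at $120^\circ$ give $(1,0)$, and long roots at $60^\circ$ give $(\frac13,0)$. The other four pairs give $(0,1)$. In the three singular cases, the eigenspace of the semisimple part is irreducible under the $\mathfrak{sl}_2$ in its centralizer. A nonzero nilpotent part would then leave only one eigenvector.
\end{proof}

\subsection{Curves tangent to $D^2$}
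Consider a curve in $Q$, with parameter $\xi$, which is tangent to $D^2$ and nowhere tangent to $D$. It has a lift $F$ to $G$ such that $F^{-1}\dot F$ has components
\[
\omega_0=-1,\qquad \theta_0=\theta_1=\theta_2=0,\qquad\omega_1=0,\qquad\omega_2=:T,\qquad\theta_3=:\chi .
\]
Indeed, \eqref{levi} normalizes $\omega_0$. The bracket with an element of degree $-2$ maps the parts of degrees $1,2,3$ isomorphically onto the parts measured by $\theta_1,\omega_1,\theta_2$. Hence this \emph{normal lift} exists, and is unique up to a function with values in $SL(E)$. Unless we say otherwise, we use that function to make the $\beta$ component vanish as well.

If $\chi=0$, the curve lies on a conic, and $F$ acts on $S^2H$ through the symmetric square of the equation $\ddot u=Tu$.

For a family of such curves parametrized by $M$, write $F^{-1}dF=(\theta,\omega,\beta)+F^{-1}\dot F\,d\xi$. From now on $\theta,\omega,\beta$ are thus forms on $M$ depending on $\xi$. The $d\xi$ terms of \eqref{MC} are
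\begin{equation}\label{dots}
\begin{aligned}
\dot\theta_0&=\theta_1,&\dot\omega_0&=\omega_1,\\
\dot\theta_1&=2\theta_2+3T\theta_0,&\dot\omega_1&=2\omega_2+2T\omega_0+6\la\theta_0,\chi\ra,\\
\dot\theta_2&=3\theta_3+3\omega_0\chi+2T\theta_1,&\dot\omega_2&=dT+T\omega_1+2\la\theta_1,\chi\ra,\\
\dot\theta_3&=d\chi+\beta\chi+\tfrac32\omega_1\chi+T\theta_2,\qquad&\dot\beta&=3\,\theta_0\odot\chi .
\end{aligned}
\end{equation}

\begin{lemma}\label{recog}
Such a family is a local equivalence from $(\T(M),\D)$ to $(Q,D)$ if and only if $\theta_0=q\sigma$ for an invertible matrix function $q$. In that case $\Psi=\det q$. For a lift that is not normal, the formula is $\Psi=-\det q/\omega_0(\partial_\xi)^3$.
\end{lemma}
\begin{proof}
An equivalence takes $\ker\sigma$ to $D^2$, so $\theta_0=q\sigma$. Conversely, if this holds, then $\theta_0$, $\theta_1=\dot\theta_0$ and $\omega_0-d\xi$ form a coframe. We get a local diffeomorphism taking $\ker\sigma$ to $D^2$. It takes $\D$ to $D$, because $D$ is the only plane field in $D^2$ on which $d\theta_0$ vanishes. On $\D$, the equation for $d\omega_0$ in \eqref{MC} reads $\mathcal R=\frac23\la q\dot\sigma\wedge q\dot\sigma\ra$, so $\Psi=\det q$. The last formula follows from \eqref{levi}.
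\end{proof}

\section{Invariants of the twistor circles}
From now on $M$ is a $G_2$ space.

\subsection{A distinguished Weyl connection}
\begin{lemma}\label{shear}
There is a unique Weyl connection with $\partial\Psi=0$.
\end{lemma}
\begin{proof}
Fix a metric in the conformal class, and a null geodesic with a parallel spin frame. A Jacobi field orthogonal to the geodesic has two components modulo its tangent. Let $u$ be the component transverse to the selfdual null plane and $v$ the other one. Up to constant factors, the Jacobi equation is
\[
u''+\Phi u=\Psi v,\qquad v''+\Phi v=\tilde\Psi u,
\]
where $\Phi$ and $\tilde\Psi$ are components of the Ricci and antiselfdual Weyl curvatures. Thus $u$ satisfies the selfadjoint equation
\begin{equation}\label{jac}
(\partial_t^2+\Phi)\,\Psi^{-1}(\partial_t^2+\Phi)\,u=\tilde\Psi u .
\end{equation}

The space $\mathbb P(\D)$ is the bundle of null directions $\eta$. The null geodesics are the characteristics of its hyperplane field $\eta^\perp=\D^2+[\eta,\D^2]$, which is defined by $\D$ alone. In $Q$ these characteristics project to the translates of the orbits of $\exp(te)$, with $e$ of degree $-1$. Their variations are $\Ad(\exp(-te))\g$, and $u$ is the component along $[e,\g_{-2}]$. The root string through this component has length four, so $u$ is a cubic polynomial in the parameter. Hence \eqref{jac} is equivalent to $u''''=0$.

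A selfadjoint equation of order four is equivalent to $u''''=0$ if and only if its Wilczynski invariant $W$ of weight four vanishes \cite{Wi}. For \eqref{jac}, $W$ is a universal polynomial in $\Psi^{(j)}/\Psi$, $\Phi^{(j)}$ and $\Psi\tilde\Psi$, which have weights $j$, $j+2$ and $4$. If $\Psi=t^m$ with $m\ge1$ and $\Phi=\tilde\Psi=0$, the solutions $1,t,t^{m+2},t^{m+3}$ do not parametrize a twisted cubic. So in this case $W=c_mt^{-4}$ with $c_m\neq0$.

The identity $W=0$ is rational in the spinors defining the geodesic, so it holds for their complex values. Work on the dense open set where the multiplicities of the roots of $\Psi$ are locally constant. Let $\zeta$ be a linear factor of multiplicity $m$. If the derivative $\zeta'$ along the geodesic spray did not vanish on $\zeta=0$, then $W$ would have the leading pole $c_m(\zeta'/\zeta)^4$. Therefore $\Psi$ divides $\partial\Psi$ on a dense set, and hence everywhere. The quotient has degree at most one. A change of Weyl connection adds $-4\upsilon\Psi$ to $\partial\Psi$, which proves the lemma.
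\end{proof}

We use this connection, and write $\nabla\Psi=b(\sigma)$.

\subsection{The structure equations}
Take a normal lift of the developing map, with $\theta_0=q\sigma$. Let a superscript $\circ$ denote the tracefree part of a matrix. Put
\[
A=q^{-1}\dot q,\qquad \phi=\Psi A^\circ,\qquad L=(A^\circ)^2,\qquad y=q^{-1}\chi,\qquad\rho=q^{-1}\nabla q,
\]
where $\nabla q=dq+\beta q-q\Gamma+\gamma\dot q-\dot\gamma q$. Note that $L$ is a scalar, $\tr A=\dot\Psi/\Psi$, and $\tr\rho=b(\sigma)/\Psi$. Define also
\[
6\LL=\partial_\xi^4-10T\partial_\xi^2-10\dot T\partial_\xi+9T^2-3\ddot T .
\]

\begin{proposition}\label{eqs}
We have $\omega_0=\gamma$ and $\rho=\varrho(\sigma)$, where $\varrho(u)v=\varrho(v)u$. The matrix $\phi=\phi_0+\phi_1\xi+\phi_2\xi^2$ is quadratic in $\xi$. There is a function $s$ on $M$ with
\begin{align}
\tfrac32\mathcal R&=\Psi\la\dot\sigma\wedge\dot\sigma\ra-\tfrac12\dot\Psi\la\sigma\wedge\dot\sigma\ra+(\tfrac1{12}\ddot\Psi+s)\la\sigma\wedge\sigma\ra-5\la\sigma\wedge\phi\dot\sigma\ra,\label{curv}\\
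\tfrac92T&=\tfrac52L+\frac{s}{\Psi}+\frac{5\ddot\Psi}{6\Psi}-\frac{5\dot\Psi^2}{8\Psi^2}.\label{T}
\end{align}
Moreover,
\begin{gather}
\partial_uT=-5\Psi\la u,y\ra,\qquad \partial_u'T=\la u,\,2\phi y-4\dot\Psi y-3\Psi\dot y\ra,\label{E1}\\
\nabla y+\rho y=q^{-1}\LL(q\sigma),\label{E2}\\
\partial_uA^\circ=\varrho^\circ(u),\qquad\partial_u'A^\circ=\dot\varrho^\circ(u)+[A^\circ,\varrho^\circ(u)]-3\Psi\,u\odot y.\label{E3}
\end{gather}
In particular, $\Psi^2T$ is a quartic, and $\Psi^3y$ and $\Psi\varrho$ are polynomials.
\end{proposition}
\begin{proof}
Since $\omega_0-d\xi$ vanishes on $\D$, we have $\omega_0=\gamma+B(\sigma)$ for some $B$. By \eqref{weyl}, the equation for $d\theta_0$ becomes
\[
\rho\wedge\sigma+B(\sigma)\wedge(A\sigma+\dot\sigma)-\tfrac32\big(\dot B(\sigma)+B(\dot\sigma)\big)\wedge\sigma=0 .
\]
Insert a vector $X$ with $\sigma(X)=0$ and $\dot\sigma(X)=u$. This gives $\rho(X)v=B(v)u+\frac32B(u)v$ for all $v$. Taking the trace, we get $4B(u)=\tr\rho(X)=0$. So $B=0$ and $\rho\wedge\sigma=0$, and Cartan's lemma gives $\varrho$.

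Next substitute $\theta_1=\dot\theta_0$ and $\theta_2=\frac12\ddot\theta_0-\frac32T\theta_0$ in the equation for $d\omega_0$. With $a=\dot\Psi/2\Psi$, the result is
\begin{multline*}
\frac{3\mathcal R}{2\Psi}=\la\dot\sigma\wedge\dot\sigma\ra-a\la\sigma\wedge\dot\sigma\ra-5\la\sigma\wedge A^\circ\dot\sigma\ra\\
+\big(\tfrac92T-\tfrac52L-\tfrac12a^2-\tfrac32\dot a\big)\la\sigma\wedge\sigma\ra .
\end{multline*}
The form $\mathcal R$ is quadratic in $\xi$. For constant tracefree $Z$, the antiselfdual form $\la\sigma\wedge Z\dot\sigma\ra$ does not depend on $\xi$, so $\phi$ is quadratic. For $s=0$, the first three terms of \eqref{curv} are a transvectant of $\Psi$ and $\la\sigma\wedge\sigma\ra$, hence quadratic. The remaining multiple of $\la\sigma\wedge\sigma\ra$ must therefore have a coefficient $s$ independent of $\xi$. This gives \eqref{curv} and \eqref{T}.

Since $\omega_0$ is quadratic, the equations for $\dot\omega_j$ in \eqref{dots} combine to
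\[
\nabla T=-5\la\theta_1,\chi\ra-3\la\theta_0,\dot\chi\ra,
\]
where $T$ has degree $-4$. This is \eqref{E1}. Eliminating $\theta_1,\theta_2,\theta_3$ from the equations for $\dot\theta_j$ gives $\LL\theta_0=d\chi+\beta\chi+\gamma\dot\chi+\frac52\dot\gamma\chi$, which is \eqref{E2}. Differentiating $\rho$ in $\xi$ and using the equation for $\dot\beta$ gives
\[
\dot\rho^\circ+[A^\circ,\rho^\circ]=\nabla A^\circ+3\Psi\,\sigma\odot y,
\]
which is \eqref{E3}. The last assertion follows from \eqref{T}, from the first equations of \eqref{E1} and \eqref{E3}, and from $\partial\Psi=0$.
\end{proof}

The lift $Fq$ is uniquely determined by the developing map. By \eqref{levi}, \eqref{dots} and the proposition,
\begin{equation}\label{pole}
\boxed{\text{the Maurer--Cartan form of $Fq$ is $\Psi^{-1}$ times a polynomial in $\xi$.}}
\end{equation}
Indeed, $\Psi^jq^{-1}\partial_\xi^jq$ is a polynomial for every $j$. The part of degree zero is $\rho+\Gamma+A(d\xi-\gamma)$ plus a multiple of $\dot\gamma$. We note that the $\theta_0$ component is $\sigma/\Psi$.

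\section{$G_2$ spaces of type D}
\subsection{Spaces of orbits}
For $R\in\g$ put $V_R=\{w\in\g_\C:[R,w]=-iw\}$. Let $\Sigma\subset\g$ be a surface whose tangent plane at each $R$ is spanned by the real and imaginary parts of some $w\in V_R$. Such a surface lies locally in an adjoint orbit.

View elements of $\g$ as vector fields on $Q$. Let $N_\Sigma$ be the set of pairs $(R,a)\in\Sigma\times Q$ such that
\begin{itemize}
\item $R(a)\in D^2\setminus D$;
\item $w(a)$ and $\bar w(a)$ are independent modulo $D^2$.
\end{itemize}
The flow $(R,a)\mapsto(R,e^{\varphi R}a)$ preserves $N_\Sigma$. Let $M_\Sigma$ be a local space of its orbits.

\begin{proposition}\label{rot}
$M_\Sigma$ is a $G_2$ space of type D, whose twistor circles develop onto the orbits.
\end{proposition}
\begin{proof}
Fix $R$ and let $Z_R$ be the set where $R\in D^2\setminus D$. At a point of $Z_R$, the derivative along $D$ of the section $R\bmod D^2$ is the bracket with $R$. This is an isomorphism $D\to TQ/D^2$. Hence $Z_R$ is a 3-manifold, and $TZ_R/\R R\cong TQ/D^2$. In particular $\dim M_\Sigma=4$.

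Use frames transported by $e^{\varphi R}$, and let $\mathbf w$ be the $\theta_0$ component of $w(a)$. A variation within $Z_R$ has constant $\theta_0$. The variation generated by $w$ has $\theta_0=e^{i\varphi}\mathbf w$. Therefore
\begin{equation}\label{rotform}
\theta_0=(\eta_1+\xi\eta_2)\mathbf w+\xi^{-1}(\bar\eta_2+\xi\bar\eta_1)\bar{\mathbf w},\qquad\xi=e^{i\varphi},
\end{equation}
for a complex coframe $(\eta_1,\eta_2)$ on $M_\Sigma$. Lemma \ref{recog} applies to the metric $|\eta_1|^2-|\eta_2|^2$. As $\omega_0(\partial_\xi)$ is proportional to $\xi^{-1}$, it shows that $\Psi$ is proportional to $\xi^2$.
\end{proof}

\begin{remark}
The surfaces $\Sigma$ are easy to list. If $\dim V_R=1$, then $\operatorname{Re}V_R$ and the centralizer of $R$ span a subalgebra of dimension at least four, and $\Sigma$ is open in an orbit of it. Otherwise $iR$ is one of the four elements of Lemma \ref{roots}. In the case $(1,1)$, for instance, $\Sigma$ is any holomorphic curve in the complex flag manifold that is tangent to the rank 2 distribution $V_R$.

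For an example, let $R\in\so(4)$ rotate the two spheres of $C$ with angular speeds $1$ and $k\neq\pm1$, and let $\Sigma$ be its orbit under the first factor. Then $N_\Sigma$ contains the configurations with both contact points on the axes. For $k=0$ we recover the $1:3$ spheres, and other values of $k$ deform them locally. The examples of \cite{AN} are also of the form $M_\Sigma$, with $\Sigma$ the set of unit rotations of the plane.
\end{remark}

\subsection{Spaces of conics}
Let $\mathcal S$ be the 8-dimensional space of conics. Let $X\subset\mathbb P(\g_\C)$ be the adjoint variety, that is, the 5-dimensional contact manifold of long root lines. Its contact form at $p$ is the Killing pairing with $p$.

A conic $x$ identifies $T_x\mathcal S\subset\g$ with the space of $E$-valued cubics. The complex cubics $(h-h_0)^3e$ form a Legendrian surface $\Lambda_x\cong\C P^1\times\C P^1$ in $X$. A vector $v\in T_x\mathcal S$ displaces $\Lambda_x$ by the section $\la e,v(h_0)\ra$ of the contact line bundle.

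Let $Y\subset X$ be a germ of a holomorphic curve or surface tangent to the contact distribution. We call $x$ \emph{incident} to $Y$ at $p\in Y\cap\Lambda_x$ in either of two situations:
\begin{itemize}
\item $Y$ is a curve not tangent to $\Lambda_x$ at $p$;
\item $Y$ is a surface meeting $\Lambda_x$ at $p$ with multiplicity exactly two.
\end{itemize}
In both cases $\tau=T_p\Lambda_x\cap(T_pY)^\perp$ is a line, where $\perp$ refers to the symplectic form on the contact plane. The incidence is \emph{regular} if
\begin{itemize}
\item the coordinate $h_0$ of $p$ is not real, and $dh_0|_\tau\ne0$;
\item there is no complex $v\neq0$ of degree at most one for which $\la e,v(h_0)\ra$ vanishes, together with its derivatives along $\tau$ and $\bar\tau$, at $p$ and $\bar p$ respectively.
\end{itemize}
A generic pair $(p,\tau)$ on $\Lambda_x$ is regular, and is realized by germs $Y$ of both kinds.

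\begin{proposition}\label{inc}
The set $M_Y$ of conics regularly incident to $Y$ is a $G_2$ space of type D, whose twistor circles develop onto these conics.
\end{proposition}
\begin{proof}
Choose Darboux coordinates in which $\Lambda_x$ is the 1-jet of a function $f(\,\cdot\,;x)$ of two variables. If $Y$ is a surface, let it be the zero section. Incidence then means $f=0$, $df=0$ and $\det\operatorname{Hess}f=0$, with $\operatorname{Hess}f$ of rank one and $\partial_\tau^3f\neq0$. If $Y$ is a curve, incidence is three equations in one unknown point of $Y$. In both cases the linearized equations determine the variation of $p$, and leave the two complex conditions
\[
\delta f(p)=0,\qquad\partial_\tau\delta f(p)=0 .
\]
With their conjugates, they define a real subsheaf $\mathcal K\subset\mathcal O(3)\otimes E$ of degree $6-4=2$. Regularity says that $\mathcal K(-2)$ has no sections, so $\mathcal K\cong\mathcal O(1)^2$. Thus the four conditions are independent, and $M_Y$ is a 4-manifold with tangent space $H^0(\mathcal K)$.

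For the family of conics we have $\theta_0=\theta(\xi)$. Hence $\theta_0=q\sigma$, where $q$ is a real quadratic matrix representing the inclusion of $\mathcal K$. Its determinant has double roots at $h_0$ and $\bar h_0$. Now apply Lemma \ref{recog}.
\end{proof}

The proof of Theorem \ref{local} will recover $Y$ from $M_Y$, up to $G$ and conjugation. So these spaces do depend on a holomorphic function of two variables.

\subsection{The poles at a double root}
Let $M$ be of type D. Choose a complex frame in which $\Psi=\xi^2$ and the real planes are $\xi=e^{i\varphi}$. Conjugation exchanges the roots $0$ and $\infty$, so every statement at $0$ has a counterpart at $\infty$. We have
\[
b(\sigma)=\nabla\Psi=2\xi\gamma_0-\xi^2\tr\Gamma-2\xi^3\gamma_2 .
\]
Hence $b=b_1\xi+O(\xi^2)$ and $\gamma_0=\frac12b_1(\sigma_0)$. For a field $f=f_j\xi^j+O(\xi^{j+1})$, this gives
\begin{equation}\label{ord}
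\partial f=O(\xi^j),\qquad\partial_u'f=\tfrac j2b_1(u)f_j\,\xi^{j-1}+O(\xi^j).
\end{equation}
Equation \eqref{T} now reads
\begin{equation}\label{TD}
\tfrac92T=\tfrac52L+(s-\tfrac56)\xi^{-2}.
\end{equation}

\begin{lemma}\label{double}
We have $T=c\,\xi^{-2}$ and $y=(\psi_0+\psi_1\xi)\xi^{-4}$, where $c,\psi_0,\psi_1$ do not depend on $\xi$. Moreover,
\begin{equation}\label{rel}
\phi_0\psi_0=0,\qquad\phi_2\psi_1=0,\qquad\la\psi_0,\phi_1\psi_0\ra=\la\psi_1,\phi_1\psi_1\ra=0 .
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $T=O(\xi^{-n})$ with $2\le n\le4$. Then $L=O(\xi^{-n})$ by \eqref{TD}, and $y=O(\xi^{-n-2})$ by \eqref{E1}. We have $\ddot q=q(L+\xi^{-2}\dot\phi)$ and $\tr(\phi\dot\phi)=\partial_\xi(\xi^4L)=O(\xi^{3-n})$. Differentiating $\ddot q$ twice more, we find
\[
3\tr(q^{-1}\LL q)=L^2-10TL+9T^2+O(\xi^{-n-2})=-\tfrac{144}{25}T^2+O(\xi^{-n-2}).
\]
By the symmetry of $\varrho$, the trace of the coefficient of $\sigma$ in \eqref{E2} is
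\[
\tr\partial'y+b(y)/\Psi=\tr(q^{-1}\LL q).
\]
So if $y=y_j\xi^j+O(\xi^{j+1})$, then \eqref{ord} gives
\begin{equation}\label{trace}
(\tfrac j2+1)\,b_1(y_j)\,\xi^{j-1}+O(\xi^j)=-\tfrac{48}{25}T^2+O(\xi^{-n-2}).
\end{equation}
Taking $n=4$ and $j=-6$, we see that $T$ has no pole of order four.

Suppose that $T$ has a pole of order three, and work at such a point. Then $L=l\xi^{-3}+\cdots$ with $l\neq0$. Thus $\phi_0$ is a nonzero nilpotent, say $\phi_0=e\la e,\cdot\ra$, and $\la e,\phi_1e\ra=l$. The terms of order $\xi^{-5}$ in the second equation of \eqref{E1} give $\phi_0y_{-5}=0$, so $y_{-5}=\lambda e$. It follows that $\la e,\phi y\ra=l\lambda\xi^{-4}+O(\xi^{-3})$. Equations \eqref{E1} and \eqref{E3} now give
\begin{equation}\label{two}
\begin{aligned}
\partial_e'T&=2l\lambda\xi^{-4}+O(\xi^{-3}),\\
\partial'_eL&=\tr(A^\circ\partial_e'A^\circ)=\tr\big(A^\circ\dot\varrho(e)\big)-6l\lambda\xi^{-4}+O(\xi^{-3}).
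\end{aligned}
\end{equation}

We claim that $\tr(A^\circ\dot\varrho(e))=O(\xi^{-3})$. Write $\varrho=r_0\xi^{-2}+r_1\xi^{-1}+\cdots$. Each $r_0(u)$ is tracefree, and it commutes with $\phi_0$ by the terms of order $\xi^{-4}$ in \eqref{E3}. Hence it is a multiple of $\phi_0$, and $r_0(e)u=r_0(u)e=0$. Next,
\[
\tr(\phi_0r_1(e))\,\xi^{-3}+O(\xi^{-2})=\tr(A^\circ\varrho(e))=\partial_eL=\tfrac95\partial_eT+O(\xi^{-2}).
\]
Here $\partial_eT=-5\xi^2\la e,y\ra=O(\xi^{-2})$. So $\tr(\phi_0r_1(e))=0$, which proves the claim.

By \eqref{TD} and \eqref{ord}, $\partial'T-\frac59\partial'L=O(\xi^{-3})$. With \eqref{two} this forces $\lambda=0$. But then \eqref{trace}, with $n=3$ and $j=-4$, contradicts the existence of the pole.

The quartic $\Psi^2T$ thus vanishes doubly at both roots, so $T=c/\Psi$. The form of $y$ follows from \eqref{E1}, since $\partial c$ has degree at most one. The terms of orders $\xi^{-4}$ and $\xi^{-3}$ in the second equation of \eqref{E1} are
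\[
\phi_0\psi_0=0,\qquad -c\,b_1(u)=\la u,\,4\psi_0+2\phi_1\psi_0+2\phi_0\psi_1\ra .
\]
Equation \eqref{trace}, with $n=2$ and $j=-4$, gives $b_1(\psi_0)=0$. Putting $u=\psi_0$, we obtain $\la\psi_0,\phi_1\psi_0\ra=0$. The other two relations are the counterparts at $\infty$.
\end{proof}

By conjugation, $\psi_0=0$ if and only if $\psi_1=0$. Put $\vartheta^2=1+4c$. For later use we record that
\begin{gather}
6\LL\,\xi^{m+3/2}=I(m)\,\xi^{m-5/2},\qquad I(m)=(m^2-\tfrac14\vartheta^2)(m^2-\tfrac94\vartheta^2),\label{ind}\\
\nabla T=-2c\gamma_0\xi^{-3}+dc\,\xi^{-2}+2c\gamma_2\xi^{-1}.\label{nT}
\end{gather}
The numbers $\frac12+\mu$ and $\frac12-\mu$ have sum one. If both are roots of $I$, then up to signs
\begin{equation}\label{list}
(\vartheta,\mu)=(1,0),\quad(1,1),\quad(\tfrac12,\tfrac14)\quad\text{or}\quad(\tfrac13,0).
\end{equation}

\subsection{Proof of Theorem \ref{local}}
The spaces (ii) and (iii) are solutions by Propositions \ref{rot} and \ref{inc}. The products in (i) are solutions by \cite{AN}. The space $SU(1,2)/U(1,1)$ is a solution because it has the same complexification as the dancing metric \cite{BHN,NST}. For the direct statement, it suffices to treat open sets on which one of four cases holds.

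\smallskip\noindent\emph{Case 1: $\psi_0,\psi_1$ are nonzero and dependent.} We show that this is impossible. Write $y=l\xi^{-4}e$, where $e$ does not depend on $\xi$ and $l$ is linear, with a root different from $0$ and $\infty$. By \eqref{rel}, $\phi e=\mu\xi e$ for a function $\mu$ on $M$. So $A$ acts on $S_\C/\C e$ as $(1-\mu)/\xi$. Pairing \eqref{E2} with $e$ and using \eqref{ind}, we get
\[
6\,l\,\la e,\nabla e+\rho e\ra=I(\tfrac12+\mu)\la e,\sigma_0\ra+I(\tfrac12-\mu)\,\xi\la e,\sigma_1\ra .
\]
Evaluation at the root of $l$ gives $I(\frac12\pm\mu)=0$. By \eqref{list}, $c$ is locally constant. On the other hand, \eqref{nT} and the terms of order $\xi^{-2}$ in \eqref{E1} give
\[
dc=(2\mu-1)\la\sigma_1,\psi_0\ra+(2\mu+1)\la\sigma_0,\psi_1\ra\neq0 .
\]

\smallskip\noindent\emph{Case 2: $\psi_0,\psi_1$ are independent.} Choose a basis of $S_\C$ along these two conjugate directions. By \eqref{rel},
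\[
\phi=\begin{pmatrix}\mu\xi&\alpha\\ \alpha'\xi^2&-\mu\xi\end{pmatrix},\qquad y=\xi^{-4}\begin{pmatrix}\lambda\\ \lambda'\xi\end{pmatrix}.
\]
Replace $F$ by $Fq\,\mathrm{diag}(\xi^{-1},1)$. By \eqref{levi}, the nonzero components of $\xi F^{-1}\dot F$ in degrees $-2,0,2,3$ are
\[
-1,\qquad\begin{pmatrix}\mu&\alpha\\ \alpha'&1-\mu\end{pmatrix},\qquad c,\qquad\begin{pmatrix}\lambda\\ \lambda'\end{pmatrix}.
\]
They do not depend on $\xi$. Also $\theta_0=(\sigma^1,\xi^{-1}\sigma^2)$, and on $|\xi|=1$ the second entry is a multiple, independent of $\xi$, of the conjugate of the first.

Make a further change of lift, independent of $\varphi$, so that $F$ is normal for the parameter $\varphi$ and $\theta_0$ has the real form \eqref{rotform}. We no longer require the $\beta$ component along the circles to vanish, and call it $\hat A$. A normal lift is determined by $\theta_0$, so this $F$ is real. The element $\hat R=F^{-1}\partial_\varphi F$ does not depend on $\varphi$, and its $\theta_3$ component $\hat\chi$ is nonzero. Thus each circle develops onto an orbit of $R=\Ad_F\hat R\in\g$, and its holonomy is $e^{2\pi R}$.

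The form $u=F^{-1}dF$, taken at fixed $\varphi$, is periodic and satisfies $\partial_\varphi u+[\hat R,u]=d\hat R$. So its Fourier coefficients satisfy $[\hat R,u_j]=-iju_j$ for $j\ne0$.

We claim that such an eigenvector vanishes if its $\theta_0$ component does. Let $f$ and $B$ be its $\omega_0$ and $\beta$ components. Pass to the lift $Fe^{-\varphi\hat A}$, and apply \eqref{dots} with $dT=0$ and $d\chi=0$. This expresses all components by $f$ and $B$, and gives
\[
[\hat A,B]=-ijB,\qquad\big(B+f\hat A+\tfrac52ijf\big)\hat\chi=0 .
\]
If $B\neq0$, then $\hat A$ has eigenvalues $\pm ij/2$, and $B$ is a nilpotent taking one eigenline onto the other. The real vector $\hat\chi$ has nonzero components in both eigenlines. Reducing modulo the image of $B$ gives $f=0$. Then $B\hat\chi=0$, a contradiction. So $B=0$. Then $f=0$ too, since a real vector cannot be an eigenvector of $\hat A$ with a nonreal eigenvalue. This proves the claim.

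By \eqref{rotform}, it follows that $u_j=0$ for $|j|\geq2$, and that $u_1$ is $\eta_2$ times an eigenvector with $\theta_0=\mathbf w$. Therefore
\begin{equation}\label{dR}
\boxed{dR=\Ad_F\partial_\varphi u=i\eta_2\,w-i\bar\eta_2\,\bar w,\qquad w\in V_R .}
\end{equation}
The image of $R$ is thus a surface $\Sigma$ of the required kind. Together with the developing map, $R$ gives a local diffeomorphism $\T(M)\to N_\Sigma$ that takes circles to orbits. This is (ii).

\smallskip\noindent\emph{Case 3: $y=0$ and $c\neq0$.} By \eqref{E1} and \eqref{nT}, we have $dc=\gamma_0=\gamma_2=0$. Hence $b(\sigma)=-\xi^2\tr\Gamma$. As this vanishes modulo $\sigma$ for all $\xi$, it is zero. So $\Psi$ is parallel, and our connection is that of an indefinite K\"ahler metric. Since $\mathcal R=\xi\,d\gamma_1$, equation \eqref{curv} gives
\begin{equation}\label{par}
\phi=\xi\phi_1,\qquad s=-\tfrac16 .
\end{equation}
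Now $q$ is $\xi^{1+\phi_1}$ up to a left factor independent of $\xi$, and \eqref{E2} says that $I(\phi_1\pm\frac12)=0$. By \eqref{list}, either $\vartheta=\frac12$ and $\phi_1$ has eigenvalues $\pm\frac14$, or $\vartheta=\frac13$ and $\phi_1$ is nilpotent. In the latter case $\phi_1=0$, because $I$ has simple roots.

Equation \eqref{E3} reads $\xi\dot\rho+[\phi_1,\rho]=\nabla\phi_1$. The form $\rho$ is a Laurent polynomial in $\xi$, and $\ad\phi_1$ has no nonzero integer eigenvalue. So $\rho$ does not depend on $\xi$. As it vanishes modulo $\sigma$, we get $\rho=0$ and $\nabla\phi_1=0$.

If $\vartheta=\frac12$, then $4i\phi_1$ is a parallel complex structure on $S$; it is real because $A^\circ d\xi=i\phi_1d\varphi$ is real. Together with the K\"ahler structure, it splits $TM$ into two parallel definite planes. So the metric is locally $g_1\oplus(-g_2)$. The difference of the two Gaussian curvatures is constant, since $\Psi$ is parallel. Hence both are constant, and their ratio is $1:9$ or $9:1$ by \cite[Corollary 4.3]{AN}.

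If $\vartheta=\frac13$, then $\phi=0$ and the metric is K\"ahler--Einstein. Since $\rho=0$, the matrix $q/\xi$ carries $\Gamma$ to $\beta$. By \eqref{MC}, the curvature of $\Gamma$ is then a multiple of $\sigma_0\odot\sigma_1$, so the antiselfdual Weyl curvature vanishes. The holomorphic sectional curvature is therefore a nonzero constant. In both cases we have (i).

\smallskip\noindent\emph{Case 4: $y=0$ and $c=0$.} The circles develop onto conics. By \eqref{E2}, $\theta_0=q\sigma$ is cubic, so $q$ is quadratic. We obtain an immersion $M\to\mathcal S$, whose tangent spaces consist of the cubics $q(h)\sigma(h)$.

Suppose that $q(0)=0$ on an open set. By conjugation, $q/\xi$ does not depend on $\xi$, so $A^\circ=0$ and $\varrho^\circ=0$. By its symmetry, $\varrho=0$. Thus $\Psi$ is parallel and \eqref{par} holds. Then \eqref{TD} gives $c=-\frac29$, a contradiction. So we may assume that $q(0)$ has rank one.

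Choose $u$ with $e=q(0)u\ne0$, and let $p\in\Lambda_x$ be the point $(0,e)$. Let $\tau$ be the tangent at $p$ to the curve $(h,q(h)u)$. Along this curve, the displacement of $\Lambda_x$ is
\begin{equation}\label{env}
\la q(h)u,\,q(h)\sigma(h)\ra=h^2\la u,\sigma(h)\ra .
\end{equation}
So every displacement vanishes at $p$, together with its derivative along $\tau$. Those with $q(0)\sigma_0\neq0$ have nonzero differential at $p$. It follows that $p:M\to X$ is tangent to the contact distribution, and that the image of $dp$ lies in $\tau^\perp$ but not in $T_p\Lambda_x$.

The complex structure with $T^{0,1}M=\ker\sigma_0$ is integrable, by \eqref{weyl} and $\gamma_0=\frac12b_1(\sigma_0)$. The components of $dp$ are $\theta_0$, $\omega_0$, $\la e,\theta_1\ra$ and $\la e,de+\beta e\ra$, taken at $\xi=0$. They all vanish on $\ker\sigma_0$, the last one because $\nabla q\equiv0$ modulo $\sigma$. So $p$ is holomorphic. On a dense open set, its image is locally a curve or surface $Y$ tangent to the contact distribution.

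If $Y$ is a curve, then $x$ is incident to it, with the line $\tau$. If $Y$ is a surface, then $T_pY\cap T_p\Lambda_x=\tau$. In the coordinates of Proposition \ref{inc}, $\operatorname{Hess}f$ then has rank one. Take a complex tangent vector of $M$ with $0\neq\sigma_0\in\ker q(0)$. Its displacement has $d\,\delta f(p)=0$, so it moves $p$ along $\tau$. By \eqref{env}, $\partial_\tau^2\delta f\ne0$. Differentiating $\det\operatorname{Hess}f=0$ along this vector gives $\partial_\tau^3f\neq0$. So again $x$ is incident to $Y$.

In both cases the sheaf $\mathcal K$ contains the image of $q$ and has the same degree. Hence it equals $\mathcal O(1)^2$, the incidence is regular, and $M$ is open in $M_Y$. This is (iii).\qed

\section{Closed $G_2$ spaces}
\subsection{The holonomy of a twistor circle}
\begin{lemma}\label{top}
If $M$ is a closed simply connected $G_2$ space, then $(\T(M),\D)$ is isomorphic to $C$, and each twistor circle has holonomy $\iota$.
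\end{lemma}
\begin{proof}
Split $TM$ orthogonally into definite plane bundles $T^+$ and $T^-$. Orient them so that the selfdual null planes are the graphs of orientation preserving isometries $T^+\to T^-$. Let $a_\pm$ be their Euler classes, and orient $M$ by $T^+\oplus T^-$. Then $a_+a_-=2+b_2(M)$ and $a_+^2+a_-^2=3\operatorname{sign}M$. Up to sign, $\T(M)$ has Euler class $a_+-a_-$. Also $\D\cong\pi^*T^+$.

The flat bundle with fibre $V$ over $\T(M)$ is filtered, with quotients two copies of $\D$ and three trivial lines. Its real Pontryagin class vanishes, so $\pi^*a_+^2=0$. If $a_+=a_-$, then $\pi^*$ is injective and $2+b_2(M)=a_+^2=0$, which is absurd.

So $a_+-a_-=n\epsilon$, with $\epsilon$ primitive and $n\geq1$. The group $\pi_1\T(M)$ is cyclic of order $n$, generated by a fibre. The universal cover of $\T(M)$ is the circle bundle with Euler class $\epsilon$. It is compact, so the developing map identifies it with $\tilde Q=S^2\times S^3$.

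The Gysin sequence now gives $b_2(M)=2$. Hence $(a_+\pm a_-)^2=3\operatorname{sign}M\pm8$. These two numbers have opposite signs, so the signature is zero. Therefore $n^2\epsilon^2=-8$, and $n\leq2$.

On $\tilde Q$, the bundle $D$ is pulled back from $TS^2$. Thus $a_+$ is twice a generator of $H^2(M;\mathbb Z)/\epsilon$. The intersection form is unimodular and indefinite, so
\[
4=(a_+\epsilon)^2-(a_+^2)(\epsilon^2)=\big((a_+^2)^2+16\big)/n^2 .
\]
This forces $n=2$.

The deck transformation of $\tilde Q$ is induced by an element of $\pm G$. It preserves orientation, whereas $-1$ does not, so it lies in $G$. It fixes no null ray, so its fixed subspace in $V$ is definite. Hence it is conjugate to $\iota$.
\end{proof}

\subsection{The monodromy at a simple root}
By \eqref{pole}, the Maurer--Cartan form of $Fq$ extends to complex $\xi$ as a flat connection $\mathcal A$, with poles at the roots of $\Psi$. By flatness, its monodromy about a simple root does not depend on the point of $M$. We regard this monodromy as an operator on $V_\C$.

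\begin{lemma}\label{simple}
The monodromy $\m$ about a simple root is of one of two kinds:
\begin{itemize}
\item[(a)] $\m=1+\nu$, with $\nu^2=0$ and $\operatorname{rank}\nu\leq2$;
\item[(b)] $\m^3=1$, and each of $e^{\pm2\pi i/3}$ is an eigenvalue of multiplicity three.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\xi_1$ be the root, and use $\zeta=\xi-\xi_1$ as the fibre coordinate. Then
\[
\mathcal A=\zeta^{-1}(z\,d\zeta+w)+O(1),
\]
where $w$ is a $\g_\C$-valued form on $M$. Its $\theta_0$ component is $\sigma(\xi_1)/\dot\Psi(\xi_1)$, so its image has dimension at least two. Flatness at order $\zeta^{-2}$ gives $[z,w]=w$ and $[w\wedge w]=0$. By Lemma \ref{roots}, $z$ is semisimple, of type $(0,1)$ or $(\frac13,0)$.

Let $F$ now denote a solution of $F^{-1}dF=\mathcal A$. We use the Levelt normal form of a Fuchsian singularity with semisimple residue \cite[\S16]{IY}. It shows that $\m$ has Jordan decomposition $\m_se^\nu$, where $\m_s$ is conjugate to $e^{2\pi iz}$, and that $\boldsymbol\nu=F^{-1}\nu F$ is holomorphic and vanishes at $\zeta=0$.

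Let $\mathbf n$ be $\boldsymbol\nu$ or $\boldsymbol\nu^2$. It satisfies $d\mathbf n+[\mathcal A,\mathbf n]=0$. If $\mathbf n\neq0$, let $n_j\zeta^j$ be its leading term at a generic point of $M$. Then
\[
[z,n_j]=-jn_j,\qquad[w,n_j]=0 .
\]

For type $(\frac13,0)$ take $\mathbf n=\boldsymbol\nu$. Then $j=1$, and the image of $w$ is the whole 1-eigenspace of $\ad z$. No nonzero element of the $(-1)$-eigenspace commutes with all of it, so $\nu=0$. The eigenvalues of $z$ on $V_\C$ are $0$, $\pm\frac23$, and $\pm\frac13$ twice. This gives (b).

For type $(0,1)$, the eigenspaces $V_1,V_0,V_{-1}$ of $z$ have dimensions $2,3,2$. So $\m_s=1$. Take $\mathbf n=\boldsymbol\nu^2$. Then $j=2$, the operator $n_2$ maps $V_1$ to $V_{-1}$, and its image is killed by $w$. The 1-eigenspace of $\ad z$ is a space of binary cubics, acting on $V_{-1}$ by contraction. A nonzero vector is killed by only a line of cubics. So $n_2=0$, and hence $\nu^2=0$. Since $\nu\in\so(7,\C)$, its rank is even and at most three. This gives (a).
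\end{proof}

\begin{proposition}\label{noI}
A $G_2$ space whose twistor circles have holonomy $\iota$ is everywhere of type D.
\end{proposition}
\begin{proof}
Otherwise the type is I on an open set. There the real circle bounds a disc containing two simple roots. So $\m=\m_1\m_2$ is an involution of trace $-1$, with each $\m_i$ as in Lemma \ref{simple}.

Suppose that $\m_i=1+\nu_i$ are both of kind (a). Then $\m=\m^{-1}$ reads
\[
2(\nu_1+\nu_2)=\nu_2\nu_1-\nu_1\nu_2 .
\]
Multiplying by $\nu_1$ on both sides gives $\nu_1\nu_2\nu_1=0$. Multiplying on one side at a time then gives $\nu_1\nu_2=\nu_2\nu_1=0$. Hence $\nu_1+\nu_2=0$ and $\m=1$, a contradiction.

Suppose that the kinds differ. The factor of kind (a) fixes a subspace of dimension at least five. This subspace meets the $e^{2\pi i/3}$-eigenspace of the other factor. So $\m$ has the eigenvalue $e^{2\pi i/3}$, a contradiction.

Suppose that both are of kind (b). Then $\m_1^3=\m_2^3=\m^2=1$, so they define a representation of the alternating group $A_4$. As $\tr\m=-1$, it consists of two 3-dimensional irreducibles and one character. Thus $\tr\m_1$ is a cube root of unity. But $\tr\m_1=-2$.
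\end{proof}

\subsection{Proof of Theorem \ref{global}}
We may assume that $M$ is simply connected. By Lemma \ref{top} and Proposition \ref{noI}, $\T(M)=C$ and $M$ is of type D. The angle $\varphi$ defines a smooth vector field $\partial_\varphi$ on $C$. It is tangent to the fibres of $\pi$, and lies everywhere in $\D^2\setminus\D$.

We first note a consequence of the uniqueness of normal lifts. If a nonzero element of $\so(4)$ vanishes along a fibre, then it rotates $\D$ there, and so $\chi=0$ on that fibre.

Let $U\subset M$ be the open set where $\chi\ne0$, and suppose that it is not empty. Case 2 holds on a dense open subset of $U$. There $\partial_\varphi$ coincides along each fibre with an element $R$ satisfying $e^{2\pi R}=\iota$. This $R$ commutes with $\iota$, so it lies in $\so(4)$. By the preceding paragraph, restriction of $\so(4)$ to a fibre over $U$ is injective. Hence $R$ extends smoothly to all of $U$.

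Write $R=(R_1,R_2)\in\so(3)\oplus\so(3)$. As $e^{2\pi R}=\iota$, the angular speeds of $R_1$ and $R_2$ are integers with odd sum. Fix a component $U_0$ of $U$, on which they are constant. In \eqref{dR} the vector $w$ lies in $\so(4)_\C$ and has eigenvalue $-i$. So one speed equals 1, say that of $R_1$. The other speed $k$ is even. Thus $w$ lies in the first factor, and $R_2$ is constant on $U_0$.

The distribution $\D^2$ consists of the motions without slipping. Along a fibre, therefore, either both contact points move or both are at rest. If $k=0$, both are at rest. Then a circle subgroup of $SO(3)\times SO(3)$ fixes the fibre pointwise, and $\chi=0$. So $k\geq2$.

Let $C'\subset C$ be the connected dense open set where the second contact point is off the axis of $R_2$. We claim that $C'\subset\pi^{-1}(U_0)$. The intersection of these two sets is open and nonempty, so it suffices to show that it is closed in $C'$. The fibre through a limit point in $C'$ is an orbit of some $(R_1,R_2)$, by compactness. Both contact points move along it. Lift this fibre to a closed curve in $\tilde Q$. Its $\R^3$ component is not constant, and its $\R^4$ component changes sign after time $2\pi$. So each component spans at least two dimensions. The span of the curve is invariant under $\iota$, and therefore has dimension at least four. The fibre is thus not a conic, and $\chi\neq0$ on it. This proves the claim.

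By density, at every point of $C$ the vector $\partial_\varphi$ is the value of $(R_1,R_2)$ for some $R_1$ of speed one. Consider a configuration whose second contact point is on the axis of $R_2$. Both contact points are at rest there, so $\partial_\varphi$ is a pure spin about the common normal. Its rate is $\pm1+k$ over one pole and $\pm1-k$ over the other. These rates have opposite signs. But modulo $\D$, the field $\partial_\varphi$ is a nowhere vanishing multiple of the unit spin on the connected manifold $C$. This contradiction shows that $U$ is empty.

Thus $\chi=0$ everywhere, and $c$ is constant by \eqref{E1} and \eqref{nT}. The holonomy $\iota$ preserves the span $S^2H$ of each conic. It acts there by the symmetric square of the monodromy of $\ddot u=c\,\xi^{-2}u$, with eigenvalues $1$ and $e^{\pm2\pi i\vartheta}$. If $c=0$, it fixes the indefinite space $S^2H$ pointwise, which is impossible. So Case 3 holds on all of $M$. The value $\vartheta=\frac13$ is excluded because $\iota^2=1$, so $\vartheta=\frac12$.

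The tangent bundle of $M$ therefore splits into two parallel definite planes, and locally the metric is $g_1\oplus(-g_2)$, with constant curvatures in the ratio $1:9$ or $9:1$. Apply de Rham's theorem to the complete Riemannian metric $g_1\oplus g_2$. It shows that $M$ is a product of two closed simply connected surfaces of constant curvature. These are round spheres, with radii in the ratio $1:3$ or $3:1$.\qed

\end{document}
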